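# A SHORT PROOF OF THE GAUSSIAN ESTIMATES FOR SPATIALLY INHOMOGENEOUS RANDOM WALKS ON $\mathbf Z^d$

Claude

*Autonomous unpublished manuscript*

Mustapha's two-sided Gaussian estimates for random walks with symmetric, spatially inhomogeneous increments are derived from the interior parabolic Harnack inequality by a stopping time argument, without any boundary, backward or adjoint Harnack principle.

**1. Introduction.** Fix $\alpha>0$ and a finite set $\Gamma=-\Gamma\subset\mathbf Z^d$ containing the origin and the $2d$ unit vectors. Let $\pi:\mathbf Z^d\times\Gamma\to[0,1]$ satisfy

$$\sum_{e\in\Gamma}\pi(x,e)=1,\qquad \pi(x,e)=\pi(x,-e)\ge\alpha,\qquad x\in\mathbf Z^d,\ e\in\Gamma. \tag{1.1}$$

We study the Markov chain $(S_j)_{j\ge0}$ that jumps from $x$ to $x+e$ with probability $\pi(x,e)$, and its kernel $p_n(x,y)=\mathbf P_x[S_n=y]$. Reversibility is not assumed. A function $M$ on $\mathbf Z^d$ is an *adjoint solution* if

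$$\sum_{e\in\Gamma}\pi(y-e,e)M(y-e)=M(y),\qquad y\in\mathbf Z^d. \tag{1.2}$$

With $|\cdot|$ the Euclidean norm and $r>0$, put

$$B_r(x)=\{z\in\mathbf Z^d:|z-x|<r\},\qquad V(x,r)=\sum_{z\in B_r(x)}M(z).$$

Our purpose is to give a short proof of the main result of Mustapha [15].

THEOREM 1. *Equation (1.2) has a positive solution $M$, unique up to a constant factor. There is a constant $C=C(d,\Gamma,\alpha)$ such that, for all $n\ge1$ and $x,y\in\mathbf Z^d$,*

$$p_n(x,y)\le\frac{CM(y)}{(V(x,\sqrt n)V(y,\sqrt n))^{1/2}}\exp\Big(-\frac{|x-y|^2}{Cn}\Big), \tag{1.3}$$

*and, whenever $|x-y|\le n/C$,*

$$p_n(x,y)\ge\frac{M(y)}{C(V(x,\sqrt n)V(y,\sqrt n))^{1/2}}\exp\Big(-\frac{C|x-y|^2}{n}\Big). \tag{1.4}$$

Four comments relate the proof to earlier work.

(i) Gaussian bounds are due to Aronson [1] for operators in divergence form, to Delmotte [5] for reversible chains, and to Escauriaza [8] for operators in nondivergence form. The proof in [15] follows [8]. It starts from the parabolic Harnack inequality of Kuo and Trudinger [13], which acts on the variable $x$ of $p_n(x,y)$ and says nothing about $M$. The difficulty is the variable $y$, because the time-reversed walk need not have centered increments. To overcome it, [15] proves in turn a Carleson estimate, a boundary Harnack principle, a backward Harnack principle, and a Harnack principle for normalized adjoint solutions in the sense of Bauman [4]. Deuschel and Guo [6] follow the same scheme in time-dependent environments.

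(ii) We start from the same inequality of [13], but keep $y$ fixed. Stopping the walk when it comes within distance $4\sqrt n$ of $y$ gives

$$p_n(x,y)\le Ce^{-c|x-y|^2/n}p_{3n}(y,y).$$

The Harnack inequality gives a reverse bound of the same form. Summing these bounds in $x$ against $M$ determines $p_n(y,y)$, and the theorem follows. This replaces all four boundary and adjoint estimates listed in (i). No result proved in [15] is used, and the inequality of [13] is the only result quoted beyond textbook probability.

(iii) The separate devices are known. Chaining Harnack inequalities goes back to Moser [14]. Extending a kernel by zero to negative times is standard, and is used near the boundary in [15, Section 3]. Stopping times yield off-diagonal bounds in [3] and [10], where the process is stopped from both ends by means of the symmetry of the kernel. The point here is that one stopping time suffices, so that the reversed walk never appears.

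(iv) Kim, Lee and Sakellaris [11] and Dong, Kim and Lee [7] obtain Gaussian bounds without normalized adjoint solutions, for coefficients of Dini mean oscillation. Like ours, the lower bound in [7] combines the Harnack inequality with a lower bound on an integral over the starting point. Those papers rely on the regularity of the coefficients, which has no counterpart in (1.1).

Section 2 states the estimates for caloric functions that we need. Section 3 constructs $M$ and shows that it is doubling. Theorem 1 is proved in Section 4, and the two results left unproved in Section 2, Lemma 1 and Theorem 3, are established in Section 5.

**2. Potential theory.** Throughout, $C$ and $c$ are positive constants depending only on $d,\Gamma,\alpha$, and $f\approx g$ means $cg\le f\le Cg$. Times are integers. We set $\ell=\max_{e\in\Gamma}|e|$ and $|x|_1=\sum_i|x_i|$, so that $|x|\le|x|_1\le\sqrt d\,|x|$. Using unit steps and null steps, we get from (1.1)

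$$p_n(x,y)\ge\alpha^n\qquad\text{if }|x-y|_1\le n. \tag{2.1}$$

A function $u:\mathbf Z^d\times\mathbf Z\to\mathbf R$ is *caloric* in a set $Q$ if

$$u(x,k+1)=\sum_{e\in\Gamma}\pi(x,e)u(x+e,k),\qquad (x,k)\in Q.$$

For $A\subset\mathbf Z^d$, let $u(x,k)=\mathbf P_x[S_k\in A]$ for $k\ge0$ and $u(x,k)=0$ for $k<0$. This function is caloric everywhere except on $A\times\{-1\}$.

We quote the lattice version of the Krylov–Safonov inequality [12]. It is [13, Theorem 4.4], in the form recorded in [15, Theorem 3], and we need it only for large radii.

THEOREM 2 (Kuo–Trudinger). *There are constants $r_0,C_0\ge1$, depending only on $d,\Gamma,\alpha$, with the following property. Let $r\ge r_0$, $(z,s)\in\mathbf Z^d\times\mathbf Z$, and let $u\ge0$ be caloric in $B_{2r}(z)\times\{s-4r^2\le k<s\}$. Then $u(x,k)\le C_0u(x',k')$ whenever*

$$x,x'\in B_r(z),\qquad s-3r^2<k<s-2r^2,\qquad s-r^2<k'<s.$$

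It will be used through the following restatement, valid at all scales.

LEMMA 1. *There is $H=H(d,\Gamma,\alpha)\ge1$ such that the following hold for $u\ge0$ and $t\ge1$.*

(a) *If $u$ is caloric in $B_{2\sqrt t}(x)\times\{k\ge n-t\}$ and $|x-x'|_1\le\sqrt t$, then*

$$u(x,n)\le Hu(x',n+t).$$

(b) *If $u$ is caloric in $\mathbf Z^d\times\{k\ge0\}$ and $|x-x'|_1\le t\le n$, then*

$$u(x,n)\le H^{1+8d|x-x'|^2/t}\,u(x',n+t).$$

The next estimate is the main step. It involves no adjoint solution.

THEOREM 3 (Comparison with the diagonal). *For all $n\ge1$ and $x,y\in\mathbf Z^d$,*

$$p_n(x,y)\le C\exp\Big(-\frac{|x-y|^2}{4\ell^2n}\Big)\,p_{3n}(y,y). \tag{2.2}$$

**3. The adjoint solutions.** Iterating (1.2), we see that every adjoint solution satisfies

$$M(y)=\sum_xM(x)p_n(x,y),\qquad n\ge0,\ y\in\mathbf Z^d, \tag{3.1}$$

the sum being finite. By (2.1), a nonnegative adjoint solution is therefore either positive everywhere or identically zero.

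3.1. *The doubling property.* For differential operators this property is due to Fabes and Stroock [9]. The argument below is the one used for Green functions in [15, Proposition 1], applied directly to $M$.

PROPOSITION 1. *Every positive adjoint solution satisfies $V(y,2r)\le CV(y,r)$ for all $y\in\mathbf Z^d$ and $r>0$.*

PROOF. Let $u(x,k)=\mathbf P_x[S_k\in B_r(y)]$. By (3.1), $V(y,r)=\sum_xM(x)u(x,m)$ for every $m\ge0$. So it is enough to find one $m$ with $u(\cdot,m)\ge c$ on $B_{2r}(y)$.

Put $n=\lfloor r^2/(2\ell^2)\rfloor$. Since $(S_j)$ is a martingale, $\mathbf E_y|S_n-y|^2\le\ell^2n\le r^2/2$, and hence $u(y,n)\ge1/2$. If $n\ge2\sqrt d\,r$, then Lemma 1(b) with $t=n$ gives $u(x,2n)\ge c$ for $x\in B_{2r}(y)$. Otherwise $r\le C$, and (2.1) shows that $m=\lceil2\sqrt d\,r\rceil$ works. $\square$

By iteration, there is $\nu=\nu(d,\Gamma,\alpha)$ such that

$$V(y,\lambda r)\le C\lambda^\nu V(y,r),\qquad \lambda\ge1. \tag{3.2}$$

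As $B_r(x)\subset B_{r+|x-y|}(y)$, it follows that

$$V(x,r)\le C\Big(1+\frac{|x-y|}{r}\Big)^{\nu}V(y,r),\qquad x,y\in\mathbf Z^d,\ r>0. \tag{3.3}$$

3.2. *Existence.* We use the usual compactness argument. Restrict the walk to $\Lambda_N=\{-N,\dots,N\}^d$ by replacing each jump out of $\Lambda_N$ with a null step. This finite chain is irreducible, so it has a positive invariant measure $M_N$ with $M_N(0)=1$.

The function $M_N$ satisfies (1.2) at every $y$ with $y+\Gamma\subset\Lambda_N$. Moreover $M_N(x')\ge\alpha M_N(x)$ for nearest neighbors $x,x'\in\Lambda_N$, whence

$$\alpha^{|x|_1}\le M_N(x)\le\alpha^{-|x|_1},\qquad x\in\Lambda_N.$$

A subsequence of $(M_N)$ thus converges pointwise to a positive adjoint solution.

**4. The Gaussian estimates.** Let $M$ be any positive adjoint solution. The constants below do not depend on its choice.

PROPOSITION 2. *For all $n\ge1$ and $y\in\mathbf Z^d$,*

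$$p_n(y,y)\approx\frac{M(y)}{V(y,\sqrt n)}. \tag{4.1}$$

PROOF. Lemma 1(a) with $t=n$ gives $p_n(y,y)\le Hp_{2n}(x,y)$ for $x\in B_{\sqrt{n/d}}(y)$. By (3.1) and (3.2),

$$M(y)=\sum_xM(x)p_{2n}(x,y)\ge H^{-1}p_n(y,y)V(y,\sqrt{n/d})\ge c\,p_n(y,y)V(y,\sqrt n).$$

This is the upper bound.

For the lower bound, insert (2.2) into (3.1) and split the sum into the annuli $j\sqrt n\le|x-y|<(j+1)\sqrt n$. By (3.2),

$$M(y)\le Cp_{3n}(y,y)\sum_{j\ge0}e^{-j^2/(4\ell^2)}V(y,(j+1)\sqrt n)\le Cp_{3n}(y,y)V(y,\sqrt n).$$

This proves the lower bound at times divisible by 3. It also holds at time 0 in the form $p_0(y,y)=1\ge M(y)/V(y,r)$, $r>0$. The remaining times follow because $p_{k+1}(y,y)\ge\alpha p_k(y,y)$ and $V(y,\cdot)$ is nondecreasing. $\square$

PROOF OF THEOREM 1. From (2.2) and (4.1),

$$p_n(x,y)\le\frac{CM(y)}{V(y,\sqrt n)}\exp\Big(-\frac{|x-y|^2}{4\ell^2n}\Big). \tag{4.2}$$

Next let $|x-y|\le n/(3\sqrt d)$. If $n\ge2$, then $t=\lfloor n/2\rfloor$ satisfies $|x-y|_1\le n/3\le t\le n-t$. Lemma 1(b), applied between $(y,n-t)$ and $(x,n)$, and (4.1) give

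$$p_n(x,y)\ge ce^{-C|x-y|^2/n}p_{n-t}(y,y)\ge\frac{cM(y)}{V(y,\sqrt n)}\exp\Big(-\frac{C|x-y|^2}{n}\Big). \tag{4.3}$$

If $n=1$, then $x=y$ and the final bound in (4.3) follows from (4.1).

By (3.3), replacing $V(y,\sqrt n)$ with $(V(x,\sqrt n)V(y,\sqrt n))^{1/2}$ costs at most a factor $C(1+|x-y|/\sqrt n)^{\nu/2}$ in either direction. This factor is absorbed by changing the constants in (4.2) and (4.3). We obtain (1.3) and (1.4).

It remains to prove uniqueness. Given $y$, choose $n>|y|^2$. Then $V(y,\sqrt n)\approx V(0,\sqrt n)$ by (3.3), so (4.1) yields

$$\frac{M(y)}{M(0)}\approx\frac{p_n(y,y)}{p_n(0,0)}.$$

The right side does not involve $M$. Hence the ratio of any two positive adjoint solutions has a positive infimum. We conclude as in [15]. Given two such solutions $M_1,M_2$, put $\lambda=\inf M_1/M_2$. The adjoint solution $M_1-\lambda M_2$ is nonnegative, and its ratio to $M_2$ has infimum zero. It cannot be positive, so it vanishes identically. $\square$

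**5. Proofs of the results of Section 2.**

5.1. *Proof of Lemma 1.* (a) Let $t_0=\max(9d,9r_0^2/4)$, and suppose first that $t>t_0$. Take $r=\frac23\sqrt t$, $s=n+t+1$, and a lattice point $z$ nearest to $(x+x')/2$. The distances from $z$ to $x$ and $x'$ are at most $(\sqrt t+\sqrt d)/2<r$. In particular $B_{2r}(z)\subset B_{2\sqrt t}(x)$. Since $t>9$, we also have

$$n-t\le s-4r^2,\qquad s-3r^2<n<s-2r^2,\qquad s-r^2<n+t<s.$$

Theorem 2 gives $u(x,n)\le C_0u(x',n+t)$.

If $t\le t_0$, join $x'$ to $x$ by a shortest nearest-neighbor path, and add null steps to make its length $t$. This path stays in $B_{2\sqrt t}(x)$. Applying the equation at each step, we get $u(x',n+t)\ge\alpha^tu(x,n)$. So (a) holds with $H=\max(C_0,\alpha^{-t_0})$.

(b) Put $D=|x-x'|_1$ and $m=\min(t,1+\lfloor8D^2/t\rfloor)$. We claim that

$$\lceil D/m\rceil^2\le\lfloor t/m\rfloor.$$

This is clear if $D\le m$, because $m\le t$. If $D>m$, then $m<t$, so $m>8D^2/t$ and

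$$\lceil D/m\rceil^2\le\frac{4D^2}{m^2}\le\frac{t}{2m}\le\lfloor t/m\rfloor.$$

Cut a shortest nearest-neighbor path from $x$ to $x'$ into $m$ pieces of length at most $\lceil D/m\rceil$, some possibly of length zero. Cut $[n,n+t]$ into $m$ intervals of integer length at least $\lfloor t/m\rfloor$. Each interval has length at most $t\le n$, so (a) applies to each piece with its interval. Thus $u(x,n)\le H^mu(x',n+t)$, and $m\le1+8d|x-x'|^2/t$. $\square$

5.2. *Proof of Theorem 3.* We first recall the maximal form of Azuma's inequality [2]. For a unit vector $\theta\in\mathbf R^d$ and $R>0$,

$$\mathbf P_x\Big[\max_{j\le n}\theta\cdot(S_j-x)\ge R\Big]\le\exp\Big(-\frac{R^2}{2\ell^2n}\Big). \tag{5.1}$$

Indeed, by symmetry,

$$\sum_{e}\pi(z,e)\exp(\lambda\,\theta\cdot e)=\sum_e\pi(z,e)\cosh(\lambda\,\theta\cdot e)\le\exp(\lambda^2\ell^2/2).$$

So $\exp(\lambda\,\theta\cdot(S_j-x)-j\lambda^2\ell^2/2)$ is a positive supermartingale, and its maximal inequality with $\lambda=R/(\ell^2n)$ gives (5.1).

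For bounded $n$, (2.2) is immediate: $p_n(x,y)\le1$ vanishes unless $|x-y|\le\ell n$, while $p_{3n}(y,y)\ge\alpha^{3n}$. Assume then that $n\ge\max(\ell^2,16d)$.

Let $u(z,k)=p_k(z,y)$ for $k\ge0$ and $u(z,k)=0$ for $k<0$. Recall that $u$ is caloric except at the single point $(y,-1)$. Define

$$\tau=\inf\{j\ge0:|S_j-y|<4\sqrt n\}.$$

On $\{S_n=y\}$ we have $\tau\le n$. The strong Markov property therefore gives

$$p_n(x,y)=\mathbf E_x[u(S_\tau,n-\tau);\ \tau\le n]. \tag{5.2}$$

We claim that, on $\{\tau\le n\}$,

$$u(S_\tau,n-\tau)\le Hu(S_\tau,2n)\le Cu(y,3n). \tag{5.3}$$

The first inequality is Lemma 1(a) with both spatial points equal to $S_\tau$, initial time $n-\tau$, and $t=n+\tau$. We must check that $u$ is caloric in

$$B_{2\sqrt{n+\tau}}(S_\tau)\times\{k\ge-2\tau\}.$$

If $\tau=0$, this cylinder contains no negative times. If $\tau\ge1$, then $|S_{\tau-1}-y|\ge4\sqrt n$, so

$$|S_\tau-y|\ge4\sqrt n-\ell\ge3\sqrt n>2\sqrt{n+\tau},$$

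and the ball does not contain $y$. In both cases the cylinder avoids $(y,-1)$, as required.

The second inequality in (5.3) is Lemma 1(b) with initial time $2n$ and $t=n$. It applies with a bounded constant because $|S_\tau-y|_1\le4\sqrt{dn}\le n$ and $|S_\tau-y|^2\le16n$.

Combining (5.2) and (5.3), we have

$$p_n(x,y)\le Cp_{3n}(y,y)\,\mathbf P_x[\tau\le n].$$

If $|x-y|\le4\sqrt n$, this already proves (2.2). Otherwise take $\theta=(y-x)/|y-x|$. On $\{\tau\le n\}$ we have $\theta\cdot(S_\tau-x)\ge|x-y|-4\sqrt n$. By (5.1) and the inequality $(a-b)^2\ge a^2/2-b^2$,

$$\mathbf P_x[\tau\le n]\le\exp\Big(-\frac{(|x-y|-4\sqrt n)^2}{2\ell^2n}\Big)\le e^8\exp\Big(-\frac{|x-y|^2}{4\ell^2n}\Big).$$

This proves (2.2). $\square$
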